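\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dist}{\mathrm{dist}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Hilbert's theorem for submanifolds of\\ pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hyperbolic space has no isometric immersion into a Euclidean space with flat normal bundle and bounded mean curvature. The known proofs use coordinates that exist because the curvature is exactly constant. We show that the obstruction survives, in every dimension and codimension, when the sectional curvature is only close to $-1$ and the normal curvature is only close to zero. No derivative of the curvature is controlled. This gives a theorem of Efimov type for complete $n$-dimensional submanifolds of $\R^{2n-1}$ with bounded mean curvature. We also show that, for constant curvature and flat normal bundle, the bound on the mean curvature can be replaced by a H\"older bound on the Gauss map with any exponent larger than $3/4$.
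\end{abstract}

A basic problem about isometric immersions of low codimension is to understand what completeness adds to the local theory. For Euclidean hypersurfaces of dimension $n\geq 4$ it adds rigidity. Apart from totally geodesic and cylindrical pieces, a complete one can be bent only along ruled strips. This was shown by Dajczer and Gromoll \cite{DG} for isometric bendings and by Jimenez \cite{Ji} for infinitesimal ones, in both cases by following the leaves of relative nullity. A submanifold of negative curvature has no relative nullity, and here the question is whether completeness prevents it from existing at all.

In the local case, an $n$-dimensional Euclidean submanifold of negative sectional curvature has codimension at least $n-1$; see \cite{DT}. Cartan \cite{Ca} proved that small open subsets of hyperbolic space $\Hy^n$ have many noncongruent isometric immersions into $\R^{2n-1}$, and that all of them have flat normal bundle.

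In the global case, Hilbert showed that $\Hy^2$ has no isometric immersion into $\R^3$. Efimov \cite{Ef} extended this to complete surfaces of curvature $K\leq -1$. Moore \cite{Mo1} conjectured that $\Hy^n$ has no isometric immersion into $\R^{2n-1}$, and has announced a proof in the preprint \cite{Mo2}, which we do not use. A wider problem asks whether $\Hy^n$ has an isometric immersion with flat normal bundle in any codimension; see Brander \cite{Br2} and Dajczer, Onti and Vlachos \cite{DOV}. Nikolayevsky \cite{Ni} ruled out the nontrivial quotients of $\Hy^n$, and Bolotov \cite{Bo} ruled out bounded mean curvature. It was shown in \cite{DOV} that the second fundamental form would have to grow exponentially.

These results in higher dimension rely on a global system of principal coordinates. Its construction differentiates the Gauss equation and uses that the curvature is constant. Hence they give no information on the analogue of Efimov's theorem in $\R^{2n-1}$, a question discussed for instance in \cite{CFM}.

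\medskip
In this paper we give an argument that uses no coordinates and allows the curvature to vary. All immersions are smooth. We write $K$ for the sectional curvature, $H$ for the mean curvature vector, and $\|R^\perp\|$ for the maximum of $|R^\perp(X,Y)\xi|$ over unit vectors, where $R^\perp$ is the normal curvature tensor.

\begin{theorem}\label{main}
Given $n\geq 2$ and $h\geq 0$, there are $\delta>0$ and $R>0$ with the following property. If an isometric immersion $f\colon M^n\to\R^{n+p}$, of any codimension, satisfies
$$
|K+1|\leq\delta,\qquad \|R^\perp\|\leq\delta\qquad\mbox{and}\qquad |H|\leq h,
$$
then no closed ball of radius $R$ in $M^n$ is compact. In particular, $M^n$ is not complete.
\end{theorem}

In codimension $n-1$ the assumption on $R^\perp$ is not needed; see Corollary~\ref{corollary}. It cannot be dropped in codimension $n$, since Guimar\~aes \cite{Gu} constructed isometric immersions of $\Hy^n$ into $\R^{2n}$ with bounded second fundamental form.

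Notice that Theorem~\ref{main} cannot be deduced from Bolotov's theorem by letting $\delta\to0$. The limit immersion would only be of class $C^{1,1}$. Such immersions may have branch points, at which principal coordinates do not exist; see \cite{SV,DKM}.

The same argument applies without any bound on the second fundamental form. Let $\Pi(x)$ be the orthogonal projection of $\R^{n+p}$ onto $f_*T_xM$, so that $\Pi$ is the Gauss map of $f$.

\begin{theorem}\label{holder}
Let $f$ be an isometric immersion with flat normal bundle of a closed ball of radius $R$ in $\Hy^n$, $n\geq2$, into $\R^{n+p}$. Assume that
\begin{equation}\label{eq:holder}
|\Pi(x)-\Pi(y)|\leq\Lambda\, d(x,y)^\beta
\end{equation}
in the operator norm for all $x,y$, where $\Lambda\geq1$ and $3/4<\beta\leq1$. Then $R\leq C(n,\beta)\Lambda^{3/\beta}$. In particular, no isometric immersion of $\Hy^n$ with flat normal bundle has a uniformly $\beta$-H\"older Gauss map.
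\end{theorem}

We do not settle the problem of \cite{Br2,DOV} without bounds. Nor do we know whether $\delta$ in Theorem~\ref{main} can be chosen independently of $h$, or whether the exponent $3/4$ is optimal.

The proof multiplies the second fundamental form by a parameter $\mu\geq 0$. This produces a family of spacelike submanifolds of a pseudo-hyperbolic space, and the member with parameter $\mu$ describes $f$ at the scale $(1+\mu^2)^{-1/2}$. For large $\mu$, it points approximately towards $2n$ null directions that form what we call a crown. We show that the error in this approximation improves by itself. Hence the crowns persist as $\mu$ decreases to zero, where none can exist.

For constant curvature, our family is a real form of the loop of flat connections of Ferus and Pedit \cite{FP}; its pseudo-Riemannian real forms were studied by Brander \cite{Br1}. Crowns appear in the work of Barbot \cite{Ba} and of Beyrer and Kassel \cite{BK}. Lemma~\ref{sheet} is a local form of the standard fact that complete spacelike submanifolds are acausal graphs \cite{LTW,SST}. The improvement in Lemma~\ref{improve} is in the spirit of the local-to-global principle of Kapovich, Leeb and Porti \cite{KLP}.

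\section{Preliminaries}

We prove the two theorems together. We refer to the hypotheses of Theorem~\ref{main}, with $\delta<1$ still to be chosen, as \emph{Case I}, and to those of Theorem~\ref{holder} as \emph{Case II}.

In Case I, suppose that the closed ball of radius $R$ about $x_0$ is compact, and pull $f$ back by $\exp_{x_0}$. Thus, in both cases, $M^n$ is a compact convex ball of negative curvature with center $x_0$ and radius $R$, in which any two points are joined by a unique geodesic. Our task is to bound $R$. We denote by $B_r$ the closed ball of radius $r$ about $x_0$. By adding constant coordinates we may assume that $p\geq n(n+1)/2$.

Let $\alpha$ be the second fundamental form of $f$ and $A_\xi$ its shape operators. In Case I the Gauss equation gives $\|\alpha\|^2\leq n^2h^2+2n^2$. Then $\|\alpha\|\leq\Lambda$ for $\Lambda=n(h+2)$, and \eqref{eq:holder} holds with $\beta=1$.

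\medskip
Let $E=TM\oplus N_fM\oplus\R\zeta$, where $\zeta$ spans a trivial line bundle. We denote by $|\cdot|$ the Euclidean norm on $E$ and by $D$ the direct sum connection. We also endow $E$ with the indefinite inner product
$$
(X+\xi+u\zeta,\,X'+\xi'+u'\zeta)=\<X,X'\>-\<\xi,\xi'\>-uu'.
$$
The endomorphisms
$$
\cA_X(Y+\xi+u\zeta)=\alpha(X,Y)+A_\xi X,\qquad
\cB_X(Y+\xi+u\zeta)=\<X,Y\>\zeta+uX
$$
are skew-symmetric for this product. Therefore it is preserved by the connections
$$
D^\mu=D+\mu\cA+\kappa\cB,\qquad \mu\geq0,\quad \kappa=\sqrt{1+\mu^2}.
$$

\begin{lemma}\label{curvature}
If $R^M$ is the curvature tensor of $M^n$, then that of $D^\mu$ is given by
$$
R^\mu(X,Y)(Z+\xi+u\zeta)=\kappa^2\big(R^M(X,Y)Z+\<Y,Z\>X-\<X,Z\>Y+R^\perp(X,Y)\xi\big).
$$
\end{lemma}

\begin{proof}
The $1$-forms $\cA$ and $\cB$ are $D$-closed, by the Codazzi equation and because the Levi-Civita connection has no torsion. The symmetry of $\alpha$ gives $[\cA_X,\cB_Y]+[\cB_X,\cA_Y]=0$. The Gauss and Ricci equations say that $[\cA_X,\cA_Y]$ equals the curvature $R^M(X,Y)\oplus R^\perp(X,Y)\oplus0$ of $D$. Finally, $[\cB_X,\cB_Y](Z+\xi+u\zeta)=\<Y,Z\>X-\<X,Z\>Y$.
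\end{proof}

Let $P^\mu_{xy}\colon E_y\to E_x$ be the parallel transport of $D^\mu$ along the geodesic from $y$ to $x$. The \emph{development} at $x$ is the map
$$
F^\mu_x\colon M^n\to E_x,\qquad F^\mu_x(y)=P^\mu_{xy}\zeta .
$$
It takes values in the pseudo-hyperbolic space $\{v\in E_x:(v,v)=-1\}$.

\begin{lemma}\label{almostflat}
In Case I, given $L>0$ there is $C=C(n,\Lambda,L)$ such that, for $y,z$ within distance $L/\kappa$ of $x$, $Y\in T_yM$ and $0\leq\mu'\leq\mu$, we have
\begin{equation}\label{eq:gronwall}
|P^\mu_{yz}|\leq C,\qquad |P^{\mu'}_{yz}-P^\mu_{yz}|\leq C(\mu-\mu')/\kappa
\end{equation}
and
\begin{equation}\label{eq:holonomy}
|P^\mu_{xy}P^\mu_{yz}P^\mu_{zx}-I|\leq C\delta,\qquad
|dF^\mu_x(Y)-\kappa P^\mu_{xy}Y|\leq C\delta\kappa|Y|.
\end{equation}
In Case II, the left-hand sides in \eqref{eq:holonomy} vanish for all $x,y,z$.
\end{lemma}

\begin{proof}
Since $|\mu\cA_X+\kappa\cB_X|\leq(1+\Lambda)\kappa|X|$ and $|d\kappa/d\mu|\leq1$, Gronwall's inequality gives \eqref{eq:gronwall}. The $D^\mu$-derivative of $y\mapsto P^\mu_{xy}$ in the direction $Y$ is, up to sign and parallel transports, the integral of $R^\mu(\gamma',J)$ along the geodesic $\gamma$ from $x$ to $y$. Here $J$ is the Jacobi field with end values $0$ and $Y$, and $|J|\leq|Y|$ because $K<0$. By Lemma~\ref{curvature}, this derivative has norm at most $C\delta\kappa|Y|$ in Case I and vanishes in Case II. Integrating it from $y$ to $z$ gives the first estimate in \eqref{eq:holonomy}. The second follows from $D^\mu_Y\zeta=\kappa Y$.
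\end{proof}

In the sequel we set $\tau=1/(4\sqrt{8n})$.

\begin{lemma}\label{short}
There is $c=c(n,\beta)\in(0,1]$ such that the following holds for $\sigma=c(\kappa\Lambda)^{-1/\beta}$. Let $d(x,y)\leq\sigma$, and identify $E_y$ with $E_x$ by $D$-parallel transport along the geodesic. Then, for $0\leq\mu'\leq\mu$,
$$
|P^\mu_{xy}-I|\leq\tau\qquad\mbox{and}\qquad |P^{\mu'}_{xy}-P^\mu_{xy}|\leq(\mu-\mu')/\kappa .
$$
\end{lemma}

\begin{proof}
Parametrize the geodesic $\gamma$ by $t\in[0,1]$, and write $[\,\cdot\,]$ for the $\beta$-H\"older seminorm. Since $\beta>1/2$, Young's inequality \cite{Yo} states that, for smooth operator-valued functions $Y$ and $Z$, the indefinite integrals $\int Y\,dZ$ and $\int dZ\,Y$ have seminorm at most $C(\sup|Y|+[Y])[Z]$, where $C=C(\beta)$. By absorption, if $[Z]$ is small then the solution of $dY=Y\,dZ$, $Y(0)=I$, satisfies $[Y]\leq C[Z]$. Likewise, two such solutions satisfy $[Y-\tilde Y]\leq C[Z-\tilde Z]$. The same holds for the equation $dY=dZ\,Y$.

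Under the identification $TM\oplus N_fM=\R^{n+p}$ we have $\cA=d\Pi$. The parallel transport $Q$ of $D$ is orthogonal and solves $dQ=(d\Pi\,\Pi-\Pi\,d\Pi)Q$. We have $[\Pi]\leq\Lambda\sigma^\beta=c^\beta/\kappa$ along $\gamma$. Hence $Q$ and $G=\int Q^{-1}d\Pi\,Q$ have seminorm at most $Cc^\beta/\kappa$. In the $D$-parallel frame, $\cB_{\gamma'}$ is constant and has norm at most $\sigma\leq c/\kappa$. Moreover, $P=P^\mu_{x\gamma(t)}$ solves $dP=P\,dZ$ with $Z=\mu G+\kappa t\cB_{\gamma'}$. Both estimates follow for small $c$.
\end{proof}

We denote
\begin{equation}\label{eq:N}
N=N(\mu)=1/(\kappa\sigma)=c^{-1}\Lambda^{1/\beta}\kappa^{1/\beta-1}\geq1 .
\end{equation}
Notice that $N$ does not depend on $\mu$ in Case I.

\medskip
Next we discuss some linear algebra in a fiber $V=E_x$. The indices $a,b$ range over $\{\pm1,\ldots,\pm n\}$. A \emph{crown} is a family $\ell=(\ell_a)$ of vectors of $V$ such that
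$$
(\ell_a,\ell_{-a})=-1\qquad\mbox{and}\qquad(\ell_a,\ell_b)=0\;\;\mbox{if}\;\;b\neq-a.
$$
The vectors $\ell_i-\ell_{-i}$, $1\leq i\leq n$, span a positive definite subspace $V^+$, whose orthogonal complement $V^-$ is negative definite. Thus $\ell$ determines a decomposition $v=v^++v^-$ and a norm
$$
\|v\|_\ell^2=(v^+,v^+)-(v^-,v^-)=\sum_{i=1}^n(v,\ell_i-\ell_{-i})^2-(v,v).
$$
We have $\|\ell_a\|_\ell=1$, $|(v,w)|\leq\|v\|_\ell\|w\|_\ell$ and
\begin{equation}\label{eq:plus}
\|v^+\|^2_\ell\leq\sum_a(v,\ell_a)^2 .
\end{equation}

Two crowns are \emph{$B$-comparable} if their norms differ by a factor of at most $B$. We set $\dist(\ell,m)=\max_a\|m_a-\ell_a\|_\ell$. If this number is small, then $\ell$ and $m$ are $B$-comparable with $B$ close to $1$.

For $s\in\R^n$ we write $s_{-i}=-s_i$ and $|s|=\max|s_i|$. The \emph{shift} of $\ell$ by $s$ is the crown $\ell^s$ given by $\ell^s_a=e^{s_a}\ell_a$. It is $e^{|s|}$-comparable with $\ell$. We denote by $1_a$ the vector $s\in\R^n$ with $s_a=1$ and $s_b=0$ for $b\neq\pm a$.

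A subset $S\subset V$ is \emph{acausal} if $(u,u)=-1$ and $(u,u')\leq-1$ for all $u,u'\in S$. In that case, for $\lambda,\lambda'>0$ the vector $w=\lambda u-\lambda'u'$ satisfies $(w,w)\geq-(\lambda-\lambda')^2$. Hence
\begin{equation}\label{eq:acausal}
\|w\|_\ell\leq2\|w^+\|_\ell+|\lambda-\lambda'|
\end{equation}
for every crown $\ell$. In particular, $u\mapsto u^+$ is injective on $S$.

We say that $\ell$ is \emph{$\epsilon$-adapted} to $S$ if there are $u_a\in S$ and $0<\lambda_a\leq\epsilon$ such that
$$
\|\lambda_au_a-\ell_a\|_\ell\leq\epsilon\quad\mbox{for all }a.
$$
We call $\lambda_au_a$ a \emph{witness} for $\ell_a$. Then $\ell^s$ is $e^{2|s|}\epsilon$-adapted to $S$. Any two witnesses have negative product. Therefore, if $\ell$ and $m$ are $B$-comparable and $\epsilon$-adapted to $S$, with $\epsilon\leq1$, then
\begin{equation}\label{eq:onesided}
(m_a,\ell_b)\leq3B\epsilon\quad\mbox{for all }a,b.
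\end{equation}

In the next two lemmas $S$ is acausal, and $C$ and $C_0\geq1$ depend only on $n$. The constants in $O(\cdot)$, and the required smallness of $\epsilon$, may also depend on $B$ and $k$.

\begin{lemma}\label{unique}
Let $\ell$ and $m$ be $\epsilon$-adapted to $S$, with $\dist(\ell,m)\leq B\epsilon$. If $\epsilon$ is small, then there is $s=O(\epsilon)$ such that $\dist(\ell,m^s)\leq C_0\epsilon$.
\end{lemma}

\begin{proof}
Choose $s$ so that $(m^s_i,\ell_{-i})=-1$ for $1\leq i\leq n$. Then $s=O(\epsilon)$, the crown $m^s$ is $2\epsilon$-adapted, and $w_a=m^s_a-\ell_a=O(\epsilon)$. Since $\ell$ and $m^s$ are crowns,
$$
(w_a,\ell_b)+(w_b,\ell_a)=O(\epsilon^2).
$$
If $b=-a$, one of the two terms vanishes. Otherwise, both are at most $C\epsilon$ by \eqref{eq:onesided}. Thus $|(w_a,\ell_b)|\leq C\epsilon$ for all $a,b$, and $\|w_a^+\|_\ell\leq C\epsilon$ by \eqref{eq:plus}. Now apply \eqref{eq:acausal} to the witnesses for $m^s_a$ and $\ell_a$.
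\end{proof}

The following result is the main step. It says that the error at a crown decreases if there are adapted crowns near many of its shifts.

\begin{lemma}\label{improve}
Let $\ell$ be a crown and $k\geq1$ an integer. Assume that for each $s\in\mathbb{Z}^n$ with $|s|\leq k$ there is a crown $m(s)$ that is $\epsilon$-adapted to $S$ and satisfies $\dist(\ell^s,m(s))\leq B\epsilon$. If $\epsilon$ is small, then there is a crown $\hat\ell$ that is $C_0ke^{-k}\epsilon$-adapted to $S$ and satisfies $\dist(\ell,\hat\ell)=O(\epsilon)$.
\end{lemma}

\begin{proof}
Write $m_a(s)=e^{s_a}(\ell_a+w_a(s))$, so that $w_a(s)=O(\epsilon)$. Let $e^kv_a$ be a witness for $m_a(k1_a)$. Then
$$
v_a=\ell_a+w_a(k1_a)+r_a,
$$
where $r_a$ has length at most $2e^{-k}\epsilon$ in the norm of $\ell^{k1_a}$. In particular, $r_a=O(\epsilon)$ and $|(r_a,\ell_b)|\leq2e^{-k}\epsilon$ for $b\neq\pm a$. We also have $(v_a,v_a)=O(\epsilon^2)$ and $(v_a,v_{-a})=-1+O(\epsilon)$.

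Fix $b\neq\pm a$ and set $\varphi(s)=(w_a(s),\ell_b)$. From $(m_a(s),m_b(s))=0$ we obtain $(w_b(s),\ell_a)=-\varphi(s)+O(\epsilon^2)$. Hence
\begin{equation}\label{eq:gram}
|(v_a,v_b)|\leq|\varphi(k1_a)-\varphi(k1_b)|+4e^{-k}\epsilon+O(\epsilon^2).
\end{equation}
Let $s,s'$ be two consecutive points, in either order, of the sequence $j1_a+(k-j)1_b$, $0\leq j\leq k$. Then $s_a+s'_b=k\pm1$, and $m(s)$ and $m(s')$ are $3$-comparable. By \eqref{eq:onesided},
$$
e^{k\pm1}\big(\varphi(s)-\varphi(s')+O(\epsilon^2)\big)=(m_a(s),m_b(s'))\leq9\epsilon .
$$
Using both orders gives $|\varphi(s)-\varphi(s')|\leq Ce^{-k}\epsilon$. Summing over the sequence, we obtain from \eqref{eq:gram} that $|(v_a,v_b)|\leq Cke^{-k}\epsilon$.

Multiply the $v_a$ by factors $1+O(\epsilon)$ so that $(v_a,v_{-a})=-1$. Their Gram matrix $\Gamma$ then differs from the Gram matrix $J$ of a crown by at most $Cke^{-k}\epsilon$. Therefore, the row of vectors $\hat\ell=v\,(J^{-1}\Gamma)^{-1/2}$ is a crown with $\|\hat\ell_a-v_a\|_\ell\leq Cke^{-k}\epsilon$. Each $v_a$ has the form $\lambda u$ with $u\in S$ and $0<\lambda\leq2e^{-k}\epsilon$, and so it is the required witness.
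\end{proof}

We return to the developments. For the rest of this section we fix
$$
0<\epsilon\leq\tau/2,\qquad t\geq4/\epsilon,\qquad\rho=2t/\tau,\qquad L=16\rho,
$$
and a point $x\in B_{R-L/\kappa}$, and we write $F=F^\mu_x$. By Lemma~\ref{almostflat}, taking $\delta$ small in terms of $n,\Lambda,L$ in Case I, we have
\begin{equation}\label{eq:spacelike}
(dF(Y),dF(Y))\geq\kappa^2|Y|^2/4
\end{equation}
within distance $L/\kappa$ of $x$.

For a crown $\ell$ in a fiber $E_z$, we denote by $U(\ell,\mu,q)$ the connected component of $z$ in the set
$$
\{y\in M^n:\|F^\mu_z(y)^+\|_\ell<q\}.
$$
If $q\geq1$, then $\|F^\mu_z\|_\ell<2q$ on this set.

\begin{lemma}\label{sheet}
Let $\ell$ be a crown at $x$ and $\|\zeta^+\|_\ell<q\leq L/4$. Then $F^+$ maps $U(\ell,\mu,q)$ diffeomorphically onto the open ball of radius $q$ in $V^+$, and its inverse is $(2/\kappa)$-Lipschitz. Moreover, $F(U(\ell,\mu,q))$ is acausal.
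\end{lemma}

\begin{proof}
By \eqref{eq:spacelike}, within distance $L/\kappa$ of $x$ the map $F^+$ is a local diffeomorphism that multiplies lengths by at least $\kappa/2$. Thus the segments in the ball that start at $\zeta^+$ lift to curves from $x$ of length less than $L/\kappa$. They define a smooth right inverse of $F^+$. Its image is connected, and is open and closed in $\{\|F^+\|_\ell<q\}$. This proves the first statement.

Along the lift of any segment we have $\|dF^-\|_\ell\leq\|dF^+\|_\ell$. Hence any two points $u,u'$ of the image satisfy $(u-u',u-u')\geq0$, that is, $(u,u')\leq-1$.
\end{proof}

A crown $\ell$ at a point $z$ is said to be \emph{good for $\mu$} if $\zeta^+=0$ and $\ell$ is $\epsilon$-adapted to $F^\mu_z(U(\ell,\mu,4/\epsilon))$.

\begin{lemma}\label{tilt}
Let $\ell$ be a crown at $x$ that is good for $\mu$. Let $y=x$ in Case I, and let $y\in U(\ell,\mu,t)$ in Case II. Then $P^\mu_{xy}\colon(E_y,|\cdot|)\to(E_x,\|\cdot\|_\ell)$ and its inverse have norm at most $\rho N$.
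\end{lemma}

\begin{proof}
In suitable orthonormal bases adapted to the positive and negative parts, the isometry $P=P^\mu_{xy}$ is a direct sum of hyperbolic rotations and an identity. Hence $P$ and $P^{-1}$ have the same norm $T$, and there is a unit vector $X\in T_yM$ with $\|(PX)^+\|_\ell\geq T/2$. By \eqref{eq:plus}, after possibly changing the sign of $X$, we have $(PX,\ell_a)\geq4\tau T$ for some $a$.

Suppose that $T>\rho N$. Then $\kappa rT=\rho$ for some $r<\sigma$. Let $\gamma\colon[0,r]\to M^n$ be the geodesic with $\gamma'(0)=X$. In both cases $F=PF^\mu_y$, and thus $(F\circ\gamma)'=\kappa PP^\mu_{y\gamma}\gamma'$. Lemma~\ref{short} gives
$$
\|(F\circ\gamma)'-\kappa PX\|_\ell\leq\kappa\tau T.
$$
Since $\|F(y)\|_\ell\leq2t=\tau\rho$, we obtain $\|F\circ\gamma\|_\ell\leq3\rho$ and
$$
(F(\gamma(r)),\ell_a)\geq-\tau\rho+3\tau\rho=2\tau\rho .
$$
On the other hand, $\gamma$ lies in $U(\ell,\mu,4\rho)$. By Lemma~\ref{sheet}, $F(\gamma(r))$ has negative product with the witness for $\ell_a$. Hence $(F(\gamma(r)),\ell_a)\leq3\epsilon\rho<2\tau\rho$, a contradiction.
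\end{proof}

\begin{lemma}\label{compare}
Given $\chi>0$ there is $\theta\in(0,1]$ such that the following holds, provided in Case I that $\delta$ is small. Let $\ell$ be a crown at $x$ that is good for $\mu$, and let $\mu'\in[0,\mu]$ satisfy
\begin{equation}\label{eq:step}
\mu-\mu'\leq\theta\kappa/N^3 .
\end{equation}
Then, for all $y,z\in U(\ell,\mu,t)$ and $\nu_1,\nu_2,\nu_3\in\{\mu,\mu'\}$,
$$
\|P^{\nu_1}_{xy}P^{\nu_2}_{yz}P^{\nu_3}_{zx}-I\|_\ell\leq\chi .
$$
In Case I, $\theta$ and $\delta$ depend only on $n,\Lambda,t,\chi$. In Case II, $\theta$ depends only on $n,t,\chi$.
\end{lemma}

\begin{proof}
In Case I, Lemma~\ref{tilt} shows that $\|\cdot\|_\ell$ and $|\cdot|$ differ by at most the constant factor $\rho N$. The statement then follows from Lemma~\ref{almostflat}.

In Case II both connections are flat. Hence it suffices to show that $\Phi(y)=P^{\mu'}_{xy}P^\mu_{yx}$ is close to $I$ on $U(\ell,\mu,t)$. By Lemma~\ref{sheet}, we can go from $x$ to $y$ through points $y_j$ of this set in at most $3tN$ steps of length at most $\sigma$. We have
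$$
\Phi(y_j)^{-1}\Phi(y_{j+1})=P^\mu_{xy_j}\big(P^{\mu'}_{y_jy_{j+1}}P^\mu_{y_{j+1}y_j}\big)P^\mu_{y_jx}.
$$
By Lemmas~\ref{short} and~\ref{tilt}, this operator differs from $I$ by at most $2\rho^2N^2(\mu-\mu')/\kappa$. Therefore $\|\Phi(y)-I\|_\ell\leq\exp(6t\rho^2\theta)-1$.
\end{proof}

\section{The proof}

We now prove Theorems~\ref{main} and~\ref{holder}.

First we fix the constants. Set $c_0=10^{-3}/C_0$ and choose an integer $k\geq2$ with $2C_0ke^{-k}\leq c_0$. From now on the constants in $O(\cdot)$ depend only on $n$. Take $\epsilon$ sufficiently small in terms of $n$, and set
$$
t_1=24e^k/\epsilon\qquad\mbox{and}\qquad t=24t_1.
$$
This determines $L$. Next take $\chi$ so small, in terms of $k,\epsilon,t$, that each error coming from Lemma~\ref{compare} below is less than $\epsilon^2$ in all the norms that occur. This is possible because these norms are $2e^k$-comparable with that of the given crown $\ell$. Finally, take $\theta$ and $\delta$ as in Lemma~\ref{compare}. We will decrease $\delta$ once more, in terms of $n$ and $\Lambda$.

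A family $\cZ$ of crowns that are good for $\mu$ is called \emph{closed over $B_r$} if it has the following property. For every $\ell\in\cZ$ at a point $x\in B_r$ and every $|s|\leq1$, there is $m\in\cZ$ at a point $y\in U(\ell,\mu,10)$ such that
$$
\dist(\ell^s,P^\mu_{xy}m)\leq\epsilon .
$$

\medskip
\noindent\emph{Claim 1. For all large $\mu$, depending on $f$, there is a family of good crowns that is closed over $B_{R-2}$ and has a member at $x_0$.}
\medskip

Call a symmetric bilinear map $\alpha_0\colon T_xM\times T_xM\to N_fM(x)$ \emph{standard} if there are an orthonormal basis $X_i$ and normal vectors $\eta_i$ such that
$$
\alpha_0(X_i,X_i)=\eta_i,\qquad\alpha_0(X_i,X_j)=0\quad\mbox{and}\quad\<\eta_i,\eta_j\>=-1\quad\mbox{for }i\neq j.
$$
These are exactly the solutions of the Gauss and Ricci equations with $K=-1$ and $R^\perp=0$. Since $|\eta_i-\eta_j|\geq2$, the basis is unique up to order and signs. By compactness, up to this ambiguity it depends uniformly continuously on $\alpha_0$ in bounded sets.

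In Case II, $\alpha$ is standard and we set $\delta'=0$. In Case I, given $\delta'>0$, compactness shows that $\alpha(x)$ is within $\delta'$ of a standard map if $\delta$ is small. Both compactness arguments are uniform in $p$, because each map takes values in a subspace of dimension $n(n+1)/2$.

Given a standard map with its basis, set $\omega_i=(1+|\eta_i|^2)^{-1/2}$ and $\xi_i=\omega_i(\eta_i+\zeta)$. The $\xi_i$ are orthonormal in the Euclidean norm. Hence
$$
\ell_{\pm i}=(\xi_i\pm X_i)/\sqrt2
$$
is a crown, for which $V^+=T_xM$ and $\|\cdot\|_\ell=|\cdot|$. Let $\cA^0$ be defined from $\alpha_0$ as $\cA$ is from $\alpha$, and put $Z(s)=\sum_i\omega_is_iX_i$. Then $\cA^0_{Z(s)}+\cB_{Z(s)}$ maps $X_i$ to $s_i\xi_i$ and $\xi_i$ to $s_iX_i$, and it vanishes on the orthogonal complement of these vectors. Thus its exponential $\Psi(s)$ satisfies
$$
\Psi(s)\ell=\ell^s\qquad\mbox{and}\qquad
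\Psi(s)\zeta=\sum_a\frac{\omega_{|a|}}{\sqrt2}\,e^{s_a}\ell_a+\zeta^\perp,
$$
where $\zeta^\perp$ is the component of $\zeta$ orthogonal to the $\xi_i$. Choose $r>0$ so that $\omega_{|a|}e^r/\sqrt2=2/\epsilon$. Then
\begin{equation}\label{eq:model}
|(\epsilon/2)\Psi(r1_a)\zeta-\ell_a|\leq\epsilon/2,
\end{equation}
and $|\Psi(s)\zeta|\leq2/\epsilon+1$ on the segment from $0$ to $r1_a$. Also, $|\Psi(s)\zeta|\leq3$ for $|s|\leq1$.

Let $\cZ$ consist of the crowns obtained in this way at all points $x\in B_{R-1}$, from all standard maps within $\delta'$ of $\alpha(x)$. Put $y=\exp_x(Z/\kappa)$ and identify fibers by $D$-parallel transport. As $\mu\to\infty$, we have $\alpha(y)\to\alpha(x)$ and $P^\mu_{xy}\to\exp(\cA_Z+\cB_Z)$, uniformly in $x$ and in bounded $Z$. In Case I, the values of $s$ used above are bounded in terms of $n$ and $\Lambda$. So we can fix $\delta'$, in terms of $n$ and $\Lambda$, to make $\exp(\cA_{Z(s)}+\cB_{Z(s)})$ as close to $\Psi(s)$ as we wish.

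It follows from \eqref{eq:model} that the members of $\cZ$ are good for large $\mu$. Now let $\ell\in\cZ$ be at $x\in B_{R-2}$, let $|s|\leq1$, and take $Z=Z(s)$. Then $y\in U(\ell,\mu,10)$. By the continuity of the basis, there is $m\in\cZ$ at $y$ that is as close to $\ell$ as we wish, for $\delta'$ small and $\mu$ large. Then $P^\mu_{xy}m$ is within $\epsilon$ of $\Psi(s)\ell=\ell^s$. This proves the claim.

\medskip
\noindent\emph{Claim 2. Let $\cZ$ be a family of crowns good for $\mu$ and closed over $B_r$, $r\leq R$, and let $\mu'\in[0,\mu]$ satisfy \eqref{eq:step}. Then there is a family $\cZ'$ of crowns good for $\mu'$ and closed over $B_{r-3L/\kappa}$. Moreover, if $\cZ$ has a member at $x\in B_{r-L/\kappa}$, then $\cZ'$ has a member within distance $L/\kappa$ of $x$.}
\medskip

Take $\ell\in\cZ$ at $x\in B_{r-L/\kappa}$, and write $F=F^\mu_x$, $U=U(\ell,\mu,t)$ and $S=F(U)$. By Lemma~\ref{sheet}, the set $U$ lies within distance $L/\kappa$ of $x$, the map $F$ is injective on $U$, and $S$ is acausal. Lemma~\ref{compare} gives
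\begin{equation}\label{eq:star}
\|P^\mu_{xy}F^\nu_y(z)-F(z)\|_\ell\leq2t\chi\qquad\mbox{for }y,z\in U,\;\;\nu\in\{\mu,\mu'\}.
\end{equation}
Let $m$ be a good crown at $y\in U$ such that $P^\mu_{xy}m$ is $B$-comparable with $\ell$. Then
\begin{equation}\label{eq:inclusion}
U(m,\mu,q)\subset U(\ell,\mu,3Bq)\qquad\mbox{if }\;1\leq q\leq t/3B.
\end{equation}
In fact, follow a path in $U(m,\mu,q)$ starting at $y$. While it remains in $U$ we have $\|F\|_\ell\leq2Bq+\epsilon^2$ by \eqref{eq:star}. By Lemma~\ref{sheet}, it stays in a compact subset of $U(\ell,\mu,3Bq)$.

We first improve $\ell$. Given $|s|\leq k$, apply the closedness of $\cZ$ with the shift $s/k$, $k$ times in succession. By \eqref{eq:inclusion} the base points obtained remain in $U\subset B_r$, and Lemma~\ref{compare} lets us compose the transports. We obtain $m(s)\in\cZ$ at a point $y(s)\in U$ such that
\begin{equation}\label{eq:neighbors}
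\dist(\ell^s,P^\mu_{xy(s)}m(s))=O(\epsilon).
\end{equation}
By \eqref{eq:star}, and by \eqref{eq:inclusion} with $B=2e^k$ and $q=4/\epsilon$, the crown $P^\mu_{xy(s)}m(s)$ is $2\epsilon$-adapted to $F(U(\ell,\mu,t_1))$. Lemma~\ref{improve} gives a crown $\hat\ell$ at $x$ that is $c_0\epsilon$-adapted to this set and satisfies $\dist(\ell,\hat\ell)=O(\epsilon)$.

We now pass to $\mu'$. Fix $|s|\leq1$, and in this paragraph and the next take norms and projections with respect to $\hat\ell^s$. This crown is $3$-comparable with $\ell$. Hence $W=U(\hat\ell^s,\mu,4/\epsilon)$ is contained in $U(\ell,\mu,t_1)$. By Lemma~\ref{sheet} there is $y\in W$ with $F(y)^+=0$. Define a crown at $y$ by
$$
\ell[s]=P^\mu_{yx}\hat\ell^s .
$$
For this crown we have $\zeta^+=0$. Moreover, for $q\leq4/\epsilon$,
\begin{equation}\label{eq:visible}
z\in U\;\mbox{ and }\;\|F(z)^+\|\leq q-1\qquad\mbox{imply}\qquad z\in U(\ell[s],\mu',q).
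\end{equation}
Indeed, $F^+$ is injective on $U$ by \eqref{eq:acausal}, and so $z\in W$. Then apply \eqref{eq:star} along the lift to $W$ of the segment from $0$ to $F(z)^+$.

Take $z\in W$ with $F(z)^+=(2/\epsilon)(\hat\ell^s_a)^+$. Since $\hat\ell^s$ is $(\epsilon/100)$-adapted to $S$, we obtain from \eqref{eq:acausal} that
$$
\|(\epsilon/2)F(z)-\hat\ell^s_a\|\leq\epsilon/2+3\epsilon/100 .
$$
Together with \eqref{eq:star} and \eqref{eq:visible}, this shows that $\ell[s]$ is good for $\mu'$.

Let $\cZ'$ consist of the crowns $\ell[s]$, for all $\ell\in\cZ$ at points of $B_{r-L/\kappa}$ and all $|s|\leq1$. It remains to show that $\cZ'$ is closed over $B_{r-3L/\kappa}$. Suppose that the base point $y$ of $\ell[s]$ lies in this ball, and let $|s'|\leq1$. Let $m=m(s+s')$ be as in \eqref{eq:neighbors}, with base point $z\in U$. Then $z\in B_{r-L/\kappa}$, so $\hat m$ is defined. By \eqref{eq:inclusion} with $B=8$ we have $U(m,\mu,t_1)\subset U$. Hence $P^\mu_{xz}\hat m$ and $\hat\ell^{s+s'}$ are both $55c_0\epsilon$-adapted to $S$, and their distance is $O(\epsilon)$. Lemma~\ref{unique} gives $s''$, with $|s''|\leq1$, such that
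$$
\dist(\hat\ell^{s+s'},P^\mu_{xz}\hat m^{s''})\leq55C_0c_0\epsilon\leq\epsilon/2 .
$$
The base point $y'$ of $m[s'']\in\cZ'$ lies in $U(m,\mu,t_1)\subset U$, and
$$
P^\mu_{xy}P^{\mu'}_{yy'}m[s'']=\big(P^\mu_{xy}P^{\mu'}_{yy'}P^\mu_{y'x}\big)\big(P^\mu_{xy'}P^\mu_{y'z}P^\mu_{zx}\big)P^\mu_{xz}\hat m^{s''}.
$$
It follows from Lemma~\ref{compare} that
$$
\dist(\ell[s]^{s'},P^{\mu'}_{yy'}m[s''])\leq\epsilon .
$$
Finally, $\zeta$ has length one in the norm of $m[s'']$. By \eqref{eq:star}, $F(y')$ then has length at most $4$ in the norm of $\hat\ell^s$. Thus $y'\in U(\ell[s],\mu',10)$ by \eqref{eq:visible}, and the claim is proved.

\medskip
To conclude, take $\mu_0$ as in Claim 1 and define
$$
\mu_{j+1}=\max\{0,\,\mu_j-\theta\kappa_j/N(\mu_j)^3\},\qquad\kappa_j=(1+\mu_j^2)^{1/2}.
$$
By \eqref{eq:N}, the function $N^3/\kappa^2$ is a constant multiple of $\kappa^{3/\beta-5}$. Since $\beta>3/4$, it is decreasing and integrable on $[0,\infty)$, and $\kappa/N^3$ is bounded away from zero. Hence the sequence reaches zero after a finite number $J$ of steps, and
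$$
\sum_{j<J}\frac{L}{\kappa_j}\leq\Sigma,\qquad\mbox{where}\quad
\Sigma=L+\frac{L}{\theta}\int_0^\infty\frac{N^3}{\kappa^2}\,d\mu .
$$
Notice that $\Sigma$ does not depend on $\mu_0$.

Suppose that $R\geq4\Sigma+2$. Starting from Claim 1, we can then apply Claim 2 at each step. The families obtained are closed over $B_{R-2-3\Sigma}$, and each has a member at a point of $B_\Sigma$. In particular, there is a crown at some point $x$ that is good for $\mu=0$.

But $D^0$ preserves $TM\oplus\R\zeta$. Therefore the $2n$ witnesses of this crown lie in $T_xM\oplus\R\zeta$, where the inner product has index one. On the other hand, their Gram matrix is within $O(\epsilon)$ of that of a crown, and so it has index $n\geq2$. This is a contradiction.

Thus $R<4\Sigma+2$. In Case I this bound depends only on $n$ and $h$. In Case II it is at most $C(n,\beta)\Lambda^{3/\beta}$. This proves Theorems~\ref{main} and~\ref{holder}.

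\begin{corollary}\label{corollary}
Given $n\geq2$ and $h\geq0$, there is $\delta>0$ such that no complete Riemannian manifold $M^n$ with $|K+1|\leq\delta$ admits an isometric immersion into $\R^{2n-1}$ with $|H|\leq h$.
\end{corollary}

\begin{proof}
By Cartan's algebraic theorem \cite{Ca,Mo1}, a symmetric bilinear map $\R^n\times\R^n\to\R^{n-1}$ that solves the Gauss equation with $K=-1$ is diagonalized by an orthonormal basis. Hence its shape operators commute. The maps of norm at most $n(h+2)$ form a compact set. Thus the Ricci equation shows that $\|R^\perp\|$ is as small as we wish when $|K+1|$ is small in terms of $n$ and $h$. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
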